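\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dis}{\mathrm{d}}
\DeclareMathOperator{\capa}{cap}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[The discrete heat semigroup along random walks]
{Endpoint inequalities for the discrete heat semigroup along random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The heat semigroup $W_t$ of the discrete Laplacian on $\Z^d$ is the
convolution with $\prod_j e^{-2t}I_{n_j}(2t)$. Stein's maximal theorem bounds
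its maximal operator on $\ell^p$, $p>1$, uniformly in $d$, but that theorem
fails for general semigroups when $p=1$. We show that it holds for $p=1$ as
soon as the point of observation performs a random walk, however slowly. If
$X$ is the simple random walk and $\theta>0$, then
\[
\E\,\#\Big\{n\in\Z^d:\sup_{t\ge0}|W_tf(n+X_{\theta t})|>\lambda\Big\}
\le\max\{\theta,1/\theta\}\,\frac{\|f\|_{\ell^1}}{\lambda}.
\]
More generally, Doob's maximal and crossing inequalities hold for the heat
flow of one reversible Markov chain observed along any other chain with a
comparable Dirichlet form. The best constant over all graphs is exactly the
constant of comparison between the two forms.

We deduce dimension-free weak type $(1,1)$ bounds for square functions and
variations, and a pointwise ergodic theorem in $L^1$ for randomly translated
convolution powers on any countable group. The case $\theta=0$ on $\Z^d$ is
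not settled here.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the behavior on $\ell^1(\Z^d)$ of operators built from
the discrete Laplacian
\[
\Delta_{\dis}f(n)=\sum_{j=1}^d\big(f(n+e_j)-2f(n)+f(n-e_j)\big),\qquad n\in\Z^d,
\]
and from its analogues on weighted graphs. The heat semigroup
$W_t=e^{t\Delta_{\dis}}$ is given by
\[
W_tf(n)=\sum_{k\in\Z^d}\prod_{j=1}^d e^{-2t}I_{n_j-k_j}(2t)\,f(k)=\E f(n+X_t),
\]
where $I_k$ is the modified Bessel function and $X$ is the continuous time
simple random walk started at the origin. All functions will be real valued.

For $d=1$, Ciaurri, Gillespie, Roncal, Torrea and Varona \cite{CGRTV} proved
that $W^*f=\sup_t|W_tf|$ is of weak type $(1,1)$. They needed estimates of
Bessel functions and Calder\'on--Zygmund theory, because Stein's theory of
symmetric Markov semigroups \cite{Stein} requires $p>1$. This restriction is
essential: by an example of Ornstein \cite{Ornstein}, the even powers of a
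symmetric Markov operator need not converge almost everywhere on $L^1$. Kernel
estimates, for their part, give constants that depend on the dimension, and
they are not available on a general graph.

We shall see that the failure at $p=1$ is caused only by keeping the point of
observation at rest. Fix a speed $\theta>0$ and put
\begin{equation}\label{eq:U}
U_t(n)=W_tf(n+X_{\theta t}),\qquad t\ge0.
\end{equation}
For $\theta=0$ this is $W_tf(n)$. For $\theta=1$, under the product of the
counting measure and the law of $X$, it is the reverse martingale used by Rota
\cite{Rota}. For other speeds there is no martingale property. Nevertheless,
the classical $L^1$ inequalities for martingales survive.

To a right continuous function $t\mapsto U_t$ with left limits we attach:
\begin{enumerate}
\item[(a)] the maximal function $U^*=\sup_{t\ge0}|U_t|$;
\item[(b)] the crossing number $N_{a,b}(U)$, $a<b$, which is the supremum of
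the integers $k$ for which there are times $t_1<s_1<t_2<\dots<s_{k-1}<t_k$
with $U_{t_i}>b$ and $U_{s_i}<a$ for all $i$;
\item[(c)] the square function $S(U)=\big(\sum_{t>0}|U_t-U_{t-}|^2\big)^{1/2}$;
\item[(d)] the variation
$V_r(U)=\sup_{t_0<\dots<t_k}\big(\sum_i|U_{t_i}-U_{t_{i-1}}|^r\big)^{1/r}$.
\end{enumerate}
Definitions (a) and (b) will also be used for sequences. We consider in
addition the deterministic operators
\[
W^*_{\theta,q}f=\sup_{t\ge0}\big(W_{\theta t}(|W_tf|^q)\big)^{1/q},
\]
which on nonnegative functions reduce to $W^*$ if $\theta=0$ or if $q=1$.

We have three main results. The first one concerns $\Z^d$.

\begin{thm}\label{thm:lattice}
Let $d\ge1$, $\theta>0$, $\kappa=\max\{\theta,1/\theta\}$, $f\in\ell^1(\Z^d)$
and $\lambda>0$, and let $U$ be given by \eqref{eq:U}.
\begin{itemize}
\item[(i)] $\E\,\#\{n:U^*(n)>\lambda\}\le\kappa\|f\|_1/\lambda$.
\item[(ii)] The same inequality holds for $S(U(n))$ with constant $5\kappa$,
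and for $V_r(U(n))$, $r>2$, with constant $C_r\kappa$, where $C_r$ depends
only on $r$.
\item[(iii)] If $0<q<1$, then
$\#\{n:W^*_{\theta,q}f(n)>\lambda\}\le(1-q)^{-1/q}\kappa\|f\|_1/\lambda$.
\end{itemize}
\end{thm}

The geometry of the lattice plays no role in this. Let $V$ be a countable set
with a measure $m:V\to(0,\infty)$. A \emph{conductance} is a symmetric
function $c:V\times V\to[0,\infty)$ such that
$\sup_x m(x)^{-1}\sum_y c(x,y)<\infty$. It defines a bounded operator on
$\ell^2(m)$, a Dirichlet form and a semigroup,
\[
Lf(x)=\frac1{m(x)}\sum_yc(x,y)\big(f(x)-f(y)\big),\qquad
\cE(f)=\langle Lf,f\rangle,\qquad T_t=e^{-tL}.
\]
Let $c'$ be a second conductance on $(V,m)$, with operator $L'$ and form
$\cE'$. Let $Y$ be the right continuous Markov chain generated by $-L'$, with
law $\Prob_x$ when it starts at $x$, and put $\bP=\sum_xm(x)\Prob_x$. The next
theorem is the central result of the paper.

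\begin{thm}\label{thm:graph}
Assume that $\kappa^{-1}\cE\le\cE'\le\kappa\,\cE$ on $\ell^2(m)$ for some
$\kappa\ge1$. Let $f\in\ell^1(m)$, $U_t=T_tf(Y_t)$ and $\lambda>0$.
\begin{itemize}
\item[(i)] $\bP(U^*>\lambda)\le\kappa\|f\|_1/\lambda$.
\item[(ii)] If $f\ge0$ and $0\le a<b$, then
$\int N_{a,b}(U)\,d\bP\le\kappa\|f\|_1/(b-a)$.
\item[(iii)] $\bP(S(U)>\lambda)\le5\kappa\|f\|_1/\lambda$, and
$\bP(V_r(U)>\lambda)\le C_r\kappa\|f\|_1/\lambda$ for $r>2$.
\item[(iv)] The constant $\kappa$ in \textup{(i)} and \textup{(ii)} is the best
possible. More precisely, for each $\theta>0$ the least constant valid for all
finite $V$ and all pairs with $c'=\theta c$ is $\max\{\theta,1/\theta\}$. For
$\theta=0$ no constant is valid.
\end{itemize}
\end{thm}

For $c'=c$, parts (i) and (ii) are Doob's inequalities, and the inequalities
in (iii) are those of Burkholder \cite{Burkholder} and L\'epingle
\cite{Lepingle}. The theorem applies, for instance, to arbitrary nearest
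neighbor conductances on $\Z^d$ with values in $[\kappa^{-1},\kappa]$,
observed along the simple random walk. It also applies to the fractional
Laplacians $(-\Delta_{\dis})^\sigma$ of \cite{CGRTV}, and hence to the Poisson
semigroup, observed along their own chains at any positive speed.

The last result is a pointwise ergodic theorem. Let a countable group $\Gamma$,
with identity $e$, act by measure preserving maps on a probability space
$(\Omega,m)$. Given a symmetric probability $\mu$ on $\Gamma$, let
$P_\mu f(x)=\sum_g\mu(g)f(gx)$. Let $\Pi$ be the conditional expectation with
respect to the sets invariant under the support of $\mu$.

\begin{thm}\label{thm:ergodic}
Assume that $\mu(e)>0$ and $0<\theta\le1$. Let $\xi_1,\xi_2,\dots$ be
independent with law $(1-\theta)\delta_e+\theta\mu$. Then, for every
$f\in L^1(\Omega)$,
\[
\lim_{k\to\infty}P_\mu^kf(\xi_k\cdots\xi_1x)=\Pi f(x)
\quad\text{for almost every }(x,\xi).
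\]
The associated maximal operator is of weak type $(1,1)$ with constant at most
$2+\theta^{-1}\mu(e)^{-2}$.
\end{thm}

The classical dimension-free tools at $p=1$ are Doob's inequality and the
Hopf--Dunford--Schwartz theorem; the latter covers ergodic means and Poisson
semigroups. For the heat maximal operator on $\R^d$, Spector and Stockdale
\cite{SS} recently obtained the weak type bound $O(\log d)$. For convolution
powers on $\Z$, that is, for $\theta=0$ in Theorem~\ref{thm:ergodic}, weak type
$(1,1)$ is known under additional hypotheses. These include symmetric unimodal
measures, by Bellow, Jones and Rosenblatt \cite{BJR}, and centered measures with
a second moment, by Bellow and Calder\'on \cite{BC}; see Cuny \cite{Cuny} for
further classes.

The work closest to our method belongs to potential theory. Kanda \cite{Kanda}
and Hawkes \cite{Hawkes} compared the capacities of L\'evy processes through
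their symbols, and Pierre \cite{Pierre} described parabolic capacities, up to
constants, by a Sobolev norm. The idea that hitting probabilities in space-time
are stable under a bounded change of the Dirichlet form comes from these
papers. The energy estimate for truncated solutions is standard for equations
with $L^1$ data \cite{BG}, and condition \eqref{eq:H} below is a form of
Shmul'yan's relation between contractions \cite{KSS}. The delayed release of
mass in Section~\ref{sec:sharp} is the device behind Ornstein's example, see
also \cite{Tao}. What is new here, as far as we know, is the crossing
inequality, the exact constant and its optimality, and the consequences stated
above.

One limitation should be stated plainly. We do not prove that $W^*$ itself is
of weak type $(1,1)$ uniformly in $d$, nor do we treat $\theta=0$ in
Theorem~\ref{thm:ergodic} for $\Gamma=\Z$. By Theorem~\ref{thm:graph}(iv), any
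improvement of the factor $1/\theta$ in Theorem~\ref{thm:lattice}(i) has to use
more than the symmetry and the Markov property of the semigroup.

Section~\ref{sec:crossing} contains the basic inequality, in discrete time. In
Section~\ref{sec:operators} we pass to continuous time and prove
Theorem~\ref{thm:lattice} and parts (i)--(iii) of Theorem~\ref{thm:graph}. Part
(iv) is proved in Section~\ref{sec:sharp}, and Theorem~\ref{thm:ergodic} in
Section~\ref{sec:ergodic}. Two elementary lemmas are postponed to
Section~\ref{sec:technical}.

\section{A crossing inequality for two Markov operators}
\label{sec:crossing}

Let $(\Omega,m)$ be a $\sigma$-finite measure space, and let $P$ and $R$ be
Markov kernels on $\Omega$ that are symmetric with respect to $m$. Thus they
preserve integrals and are self-adjoint contractions of $L^2(m)$. In this
section $(Y_k)_{k\ge0}$ is the chain with kernel $R$ and
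$\bP=\int\Prob_x\,dm(x)$, so that each $Y_k$ has distribution $m$ under $\bP$.
Write
\[
D_P(g)=\|g\|_2^2-\|Pg\|_2^2,\qquad
\beta(\kappa)=\kappa^{1/2}-\kappa^{-1/2}.
\]
The function $\beta$ is increasing on $(0,\infty)$. We assume that, for some
$\kappa\ge1$,
\begin{equation}\label{eq:H}
|\langle(P-R)g,\psi\rangle|\le\frac{\beta(\kappa)}2\,D_P(g)^{1/2}D_R(\psi)^{1/2},
\qquad g,\psi\in L^2(m).
\end{equation}

\begin{prop}\label{prop:main}
Let $G_0,\dots,G_K:\Omega\to[0,1]$ be integrable, let $G_{-1}=0$, and put
\[
h_k=G_k-PG_{k-1},\qquad s=\sum_{k=0}^K\int h_k^+\,dm.
\]
Delete from the sequence $G_0(Y_0),\dots,G_K(Y_K)$ the terms different from $0$
and $1$, and let $N$ be the number of maximal blocks of consecutive ones in
what remains. Then
\begin{equation}\label{eq:energy}
\sum_{k=0}^{K-1}D_P(G_k)\le2s
\qquad\text{and}\qquad
\int N\,d\bP\le\kappa s.
\end{equation}
\end{prop}

\begin{proof}
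Since $0\le G_k+PG_{k-1}\le2$, we have
\[
\|G_k\|_2^2-\|PG_{k-1}\|_2^2=\langle h_k,G_k+PG_{k-1}\rangle\le2\int h_k^+\,dm.
\]
The sum of the left-hand sides over $0\le k\le K$ is
$\|G_K\|_2^2+\sum_{k<K}D_P(G_k)$. This proves the first inequality.

For the second one we introduce a dual sequence. Put $\psi_{K+1}=0$ and, for
$k=K,\dots,0$,
\[
\psi_k=\begin{cases}
1&\text{on }\{G_k=1\},\\
0&\text{on }\{G_k=0\},\\
R\psi_{k+1}&\text{elsewhere}.
\end{cases}
\]
By the Markov property, $\psi_k(x)$ is the probability, given $Y_k=x$, that the
sequence $G_k(Y_k),\dots,G_K(Y_K)$ takes the value $1$ with no earlier term
equal to $0$. In particular $0\le\psi_k\le1$, and
$\psi_k\le\sum_{j=k}^KR^{j-k}G_j$ is integrable.

Let $\rho_k=\psi_k-R\psi_{k+1}$. This function is nonnegative on $\{G_k=1\}$,
nonpositive on $\{G_k=0\}$ and zero elsewhere. Hence $\rho_k^+=G_k\rho_k$.
Counting each block of ones by its last index, we obtain
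\begin{equation}\label{eq:lastexit}
\nu:=\int N\,d\bP=\sum_{k=0}^K\int_{\{G_k=1\}}(1-R\psi_{k+1})\,dm
=\sum_{k=0}^K\int\rho_k^+\,dm=\sum_{k=0}^K\langle G_k,\rho_k\rangle<\infty.
\end{equation}
As in the first paragraph,
$\|\psi_k\|_2^2-\|R\psi_{k+1}\|_2^2\le2\int\rho_k^+\,dm$, and summation gives
\begin{equation}\label{eq:dualenergy}
\sum_{k=1}^KD_R(\psi_k)\le2\nu.
\end{equation}
Now we sum by parts in \eqref{eq:lastexit}, using the symmetry of $R$:
\[
\nu=\sum_{k=0}^K\langle G_k-RG_{k-1},\psi_k\rangle
=\sum_{k=0}^K\langle h_k,\psi_k\rangle
+\sum_{k=1}^K\langle(P-R)G_{k-1},\psi_k\rangle.
\]
The first sum on the right is at most $s$. To the second one we apply
\eqref{eq:H}, the Cauchy--Schwarz inequality, the first inequality in
\eqref{eq:energy}, and \eqref{eq:dualenergy}. The result is
\[
\nu\le s+\beta(\kappa)\sqrt{s\nu}.
\]
If $s\nu=0$, this gives $\nu=0$. Otherwise, division by $\sqrt{s\nu}$ yields
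$\beta(\nu/s)\le\beta(\kappa)$, that is, $\nu\le\kappa s$.
\end{proof}

\begin{coro}\label{coro:discrete}
Let $0\le f\in L^1(m)$, $0\le a<b$ and $U_k=P^kf(Y_k)$, $k\ge0$. Then
\[
\int N_{a,b}(U)\,d\bP\le\frac{\kappa\|f\|_1}{b-a}
\qquad\text{and}\qquad
\sum_{k\ge0}D_P\big((P^kf)\wedge b\big)\le2b\|f\|_1.
\]
\end{coro}

\begin{proof}
Let $u_k=P^kf$ and $u_{-1}=0$. For $z\ge0$ the function
$h_k^z=u_k\wedge z-P(u_{k-1}\wedge z)$ is nonnegative, by Jensen's inequality,
and
\[
\sum_{k=0}^K\int h_k^z\,dm=\int u_K\wedge z\,dm\le\|f\|_1.
\]
Apply Proposition~\ref{prop:main} to $G_k=(u_k\wedge b-u_k\wedge a)/(b-a)$. Here
$h_k=(h_k^b-h_k^a)/(b-a)$, so $s\le\|f\|_1/(b-a)$. Moreover $G_k=1$ where
$u_k>b$ and $G_k=0$ where $u_k<a$, so the crossing number of $U_0,\dots,U_K$ is
at most $N$. The first claim follows on letting $K\to\infty$. The second one is
the first inequality in \eqref{eq:energy} for $a=0$.
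\end{proof}

\section{Maximal functions, square functions and variations}
\label{sec:operators}

\begin{proof}[Proof of Theorem~\ref{thm:graph}, parts \textup{(i)} and \textup{(ii)}]
Let $B>0$ be a bound for the norms of $L$ and $L'$ on $\ell^2(m)$. For
$0<\varepsilon<1/B$ take $P=e^{-\varepsilon L}$ and $R=e^{-\varepsilon L'}$. If
$0\le x\le B$, then
\begin{equation}\label{eq:scalar}
(1-\varepsilon B)\varepsilon x\le1-e^{-\varepsilon x}\le\varepsilon x,
\qquad
1-e^{-2\varepsilon x}\ge(2-\varepsilon B)(1-e^{-\varepsilon x}).
\end{equation}
By the spectral theorem, the operators $I-P$ and $I-R$ satisfy the hypothesis of
Lemma~\ref{lem:forms} with constant $\kappa/(1-\varepsilon B)$. Also
$D_P(g)\ge(2-\varepsilon B)\langle(I-P)g,g\rangle$, and likewise for $R$.
Therefore \eqref{eq:H} holds with the constant $\kappa_\varepsilon$ defined by
\[
\beta(\kappa_\varepsilon)=\frac{2}{2-\varepsilon B}\,
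\beta\Big(\frac{\kappa}{1-\varepsilon B}\Big),
\]
and $\kappa_\varepsilon\to\kappa$ as $\varepsilon\to0$.

Let $f\ge0$. Corollary~\ref{coro:discrete} bounds the integral of the crossing
number of $(U_{k\varepsilon})_{k\ge0}$ by $\kappa_\varepsilon\|f\|_1/(b-a)$.
Since $U$ is right continuous, these crossing numbers increase to $N_{a,b}(U)$
along $\varepsilon=2^{-j}$, $j\to\infty$. Monotone convergence proves (ii). If
$U^*>\lambda$, then $N_{0,\lambda}(U)\ge1$, and so (i) holds for $f\ge0$. The
general case follows from $|T_tf|\le T_t|f|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}, part \textup{(iii)}]
We start with the square function. Let $f\ge0$ and $g_t=(T_tf)\wedge\lambda$. By
Corollary~\ref{coro:discrete} and \eqref{eq:scalar},
\[
(2-\varepsilon B)(1-\varepsilon B)\sum_{k\ge0}\varepsilon\,\cE(g_{k\varepsilon})
\le2\lambda\|f\|_1.
\]
The map $t\mapsto\cE(g_t)$ is continuous, so Fatou's lemma gives
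$\int_0^\infty\cE(g_t)\,dt\le\lambda\|f\|_1$. Under $\bP$, the jumps of $Y$ from
$x$ to $y$ have intensity $c'(x,y)\,dt$. Hence
\[
\int\sum_{t>0}|g_t(Y_t)-g_t(Y_{t-})|^2\,d\bP
=2\int_0^\infty\cE'(g_t)\,dt\le2\kappa\lambda\|f\|_1.
\]
On $\{U^*\le\lambda\}$ the sum on the left equals $S(U)^2$. For a general $f$,
let $U^\pm$ correspond to the positive and negative parts $f^\pm$, and let $F$
be the event that both $(U^+)^*$ and $(U^-)^*$ are at most $\lambda$. By (i),
$\bP(F^c)\le\kappa\|f\|_1/\lambda$. Since $S(U)^2\le2S(U^+)^2+2S(U^-)^2$, we have
$\int_FS(U)^2\,d\bP\le4\kappa\lambda\|f\|_1$. Chebyshev's inequality now gives
the constant $5\kappa$.

We turn to the variation. Let $f\ge0$ and $\delta_j=2^{-j-2}\lambda$, $j\ge1$.
On $\{U^*\le\lambda\}$, every nonzero increment of $U$ has modulus in
$(4\delta_j,8\delta_j]$ for some $j$. Its two endpoint values then lie strictly
on opposite sides of an interval $[i\delta_j,(i+1)\delta_j]$ with
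$0\le i<2^{j+2}$. Among the increments along one partition, at most
$2N_{a,b}(U)$ can straddle a given interval $[a,b]$ in this way. Thus, on
$\{U^*\le\lambda\}$,
\[
V_r(U)^r\le\sum_{j\ge1}(8\delta_j)^r\sum_{0\le i<2^{j+2}}
2N_{i\delta_j,(i+1)\delta_j}(U).
\]
By (ii), the integral of the right-hand side is at most
\[
\sum_{j\ge1}(8\delta_j)^r\,2^{j+3}\,\frac{\kappa\|f\|_1}{\delta_j}
=\frac{128}{1-2^{2-r}}\,\kappa\lambda^{r-1}\|f\|_1.
\]
Part (i) and Chebyshev's inequality finish the case $f\ge0$. Splitting
$f=f^+-f^-$, we get the result with $C_r=2+256/(1-2^{2-r})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Parts (i) and (ii) are Theorem~\ref{thm:graph} for the counting measure on
$\Z^d$, $L=-\Delta_{\dis}$ and $L'=\theta L$. For (iii), observe that
\[
W_{\theta t}(|W_tf|^q)(n)=\E|U_t(n)|^q\le\E\,U^*(n)^q.
\]
Let $F$ be a finite subset of $\{W^*_{\theta,q}f>\lambda\}$. By (i),
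\[
\lambda^q\,\#F\le\sum_{n\in F}\E\,U^*(n)^q
\le\int_0^\infty qz^{q-1}\min\Big\{\#F,\frac{\kappa\|f\|_1}{z}\Big\}\,dz
=\frac{(\#F)^{1-q}(\kappa\|f\|_1)^q}{1-q},
\]
and the claim follows.
\end{proof}

\begin{rem}
For a change of speed, the generator need not be bounded. Let $T_t$ be any
strongly continuous semigroup of symmetric Markov kernels on a $\sigma$-finite
measure space. By Lemma~\ref{lem:sinh} and the spectral theorem,
$P=T_\varepsilon$ and $R=T_{\theta\varepsilon}$ satisfy \eqref{eq:H} with
$\kappa=\max\{\theta,1/\theta\}$, for every $\varepsilon>0$. Hence the maximal,
crossing and variation inequalities hold with the same proofs and the same
constants, with $t$ ranging over the dyadic rationals.
\end{rem}

\section{Moving targets and the optimality of the constant}
\label{sec:sharp}

In this section $V$ is finite, $X$ is the chain generated by $-L$, and
$\bP=\sum_xm(x)\Prob_x$ refers to $X$. A \emph{target} $\cA$ consists of times
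$0<t_1<\dots<t_K$ and sets $A_1,\dots,A_K\subset V$. For $\theta\ge0$ put
\[
\capa_\theta(\cA)=\bP(X_{\theta t_k}\in A_k\text{ for some }k).
\]
We first reduce the question to a comparison of these quantities.

\begin{prop}\label{prop:reservoir}
Let $\theta\ge0$. Suppose that the inequality in
Theorem~\ref{thm:graph}\textup{(i)} holds with a constant $C$ in place of
$\kappa$ whenever $V$ is finite, $c'=\theta c$ and $f\ge0$. Then
$\capa_\theta(\cA)\le C\capa_1(\cA)$ for every finite $(V,m,c)$ and every
target $\cA$.
\end{prop}

\begin{proof}
Put $t_0=0$, $G_0=0$ and
\[
G_k(x)=\Prob_x(X_{t_k-t_j}\in A_j\text{ for some }1\le j\le k),
\qquad 1\le k\le K.
\]
Then $G_k=1$ on $A_k$ and $G_k=T_{t_k-t_{k-1}}G_{k-1}$ off $A_k$. So the
functions $h_k=G_k-T_{t_k-t_{k-1}}G_{k-1}$ are nonnegative, and
\begin{equation}\label{eq:equilibrium}
G_k=\sum_{j\le k}T_{t_k-t_j}h_j,\qquad
\sum_{j=1}^K\|h_j\|_1=\|G_K\|_1=\capa_1(\cA).
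\end{equation}
The last equality comes from the reversibility of $X$ under $\bP$.

We now enlarge the graph so that an initial datum releases the mass $h_j$ into
$V$ just before time $t_j$. Let $0<\eta<\min_k(t_k-t_{k-1})$, let $M$ be a
positive integer, and let $\varepsilon>0$. For each pair $(j,x)$ with
$1\le j\le K$ and $x\in V$, attach to $z_0=x$ a path of new vertices
$z_i=z_i(j,x)$, $1\le i\le M$, with
\[
m(z_i)=\varepsilon^i,\qquad c(z_i,z_{i-1})=\frac{\varepsilon^iM}{t_j-\eta}.
\]
Denote by $\widetilde X$ and $\widetilde T_t$ the chain and the semigroup of the
enlarged graph. The jump rate from $z_i$ to $z_{i-1}$ is $M/(t_j-\eta)$, the
rate from $z_{i-1}$ to $z_i$ is $O(\varepsilon)$, and the rates between points
of $V$ are unchanged. As $\varepsilon\to0$ the rate matrix converges, and so do
the transition probabilities. The limit chain coincides with $X$ on $V$. When
started at $z_M(j,x)$, it enters $V$ at $x$ at a time $\tau_j$ which is a sum of
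$M$ independent exponential variables. This time has mean $t_j-\eta$ and
variance $(t_j-\eta)^2/M$.

Let $f$ take the value $\varepsilon^{-M}m(x)h_j(x)$ at $z_M(j,x)$ and vanish
elsewhere. By \eqref{eq:equilibrium}, $\|f\|_1=\capa_1(\cA)$. For $y\in V$,
reversibility gives
\[
\widetilde T_tf(y)=\frac1{m(y)}\sum_{j,x}m(x)h_j(x)\,
\Prob_{z_M(j,x)}(\widetilde X_t=y)
\xrightarrow[\varepsilon\to0]{}
\sum_j\E\big[T_{t-\tau_j}h_j(y);\ \tau_j\le t\big].
\]
At $t=t_k$, the last expression tends to
$\sum_{j\le k}T_{t_k-t_j+\eta}h_j(y)=T_\eta G_k(y)$ as $M\to\infty$, and this
tends to $G_k(y)$ as $\eta\to0$.

Given $0<\lambda<1$, we can therefore fix $\eta$, and then $M$, so that
$\widetilde T_{t_k}f>\lambda$ on $A_k$ for all $k$ and all small $\varepsilon$.
The assumed maximal inequality implies
\[
\sum_{x\in V}m(x)\,\Prob_x(\widetilde X_{\theta t_k}\in A_k\text{ for some }k)
\le\frac C\lambda\capa_1(\cA).
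\]
It remains to let $\varepsilon\to0$ and then $\lambda\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}, part \textup{(iv)}]
Since (ii) implies (i) with the same constant, it suffices to consider a
constant $C$ as in Proposition~\ref{prop:reservoir}. We use two targets.

\emph{The bound $C\ge\theta$.} Let $V=\{0,1\}$, $m(0)=1$, $m(1)=\ell$ and
$c(0,1)=1$. Take $t_k=k\eta$ and $A_k=\{0\}$ for $1\le k\le K$. Decomposing
according to the last visit to the target,
\[
\capa_\theta(\cA)=\sum_{k=1}^K\Prob_0(X_{\theta j\eta}=1\text{ for }1\le j\le K-k)
\xrightarrow[\ell\to\infty]{}1+(K-1)(1-e^{-\theta\eta}).
\]
Letting $K\to\infty$ we find $C\ge(1-e^{-\theta\eta})/(1-e^{-\eta})$, and this
tends to $\theta$ as $\eta\to0$.

\emph{The bound $C\ge1/\theta$.} Let $V=\{0,1\}^J$ with the uniform probability.
Let the coordinates $X^1,\dots,X^J$ flip independently, the $j$-th one at rate
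$\eta\ell^j$, where $\ell>2$. The target consists of the sets $\{x\}$, $x\in V$,
at the distinct times
\[
t(x)=1+\sum_{j=1}^Jx_j\ell^{-j}.
\]
Thus $\capa_\theta(\cA)=\bP(X_{\theta t(x)}=x\text{ for some }x)$.

Suppose that $\theta>0$. If $x$ and $x'$ first differ in the $i$-th digit, then
$|t(x)-t(x')|=\ell^{-i}(1+o(1))$ as $\ell\to\infty$. The correlation between
$X^j_{\theta t(x)}$ and $X^j_{\theta t(x')}$ is
$\exp(-2\theta\eta\ell^j|t(x)-t(x')|)$. It tends to $1$ if $j<i$, to
$e^{-2\theta\eta}$ if $j=i$, and to $0$ if $j>i$. Each $X^j$ is a two-state
Markov chain, so the whole family $(X^j_{\theta t(x)})_{j,x}$ converges in law to
a family $(\zeta(x_1\dots x_j))_{j,x}$ of fair bits with the following structure.
The pairs $(\zeta(v0),\zeta(v1))$, indexed by the binary words $v$ of length less
than $J$, are independent. The two members of each pair differ with probability
\[
\gamma(\theta)=\tfrac12(1-e^{-2\theta\eta}).
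\]

Call the child $vi$ of $v$ alive if $\zeta(vi)=i$. A word has two living
children with probability $\gamma(\theta)/2$, none with the same probability, and
exactly one otherwise. As $\ell\to\infty$, $\capa_\theta(\cA)$ tends to the
probability $p_J(\theta)$ that this critical branching process survives $J$
generations. Conditioning on the first generation,
\[
p_0=1,\qquad p_J=p_{J-1}-\tfrac12\gamma(\theta)\,p_{J-1}^2.
\]
Hence $p_J\to0$ and $1/p_J-1/p_{J-1}\to\gamma(\theta)/2$, so that
$Jp_J(\theta)\to2/\gamma(\theta)$. Proposition~\ref{prop:reservoir} gives
\[
C\ge\lim_{J\to\infty}\frac{p_J(\theta)}{p_J(1)}
=\frac{1-e^{-2\eta}}{1-e^{-2\theta\eta}},
\]
and the right-hand side tends to $1/\theta$ as $\eta\to0$.

Finally, the same target has $\capa_0(\cA)=m(V)=1$. So for $\theta=0$ we would
have $C\ge1/p_J(1)$ for every $J$, which is impossible.
\end{proof}

\section{A pointwise ergodic theorem in $L^1$}
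\label{sec:ergodic}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
Put $P=P_\mu$ and $R=(1-\theta)I+\theta P$. Then $Y_k=\xi_k\cdots\xi_1x$ is the
chain with kernel $R$ started at $x$. The spectrum of $P$ on $L^2(m)$ lies in
$[2\mu(e)-1,1]$, so $I+R\ge I+P\ge2\mu(e)I$. By the spectral theorem,
\[
D_P(g)\ge2\mu(e)\langle(I-P)g,g\rangle,\qquad
D_R(\psi)\ge2\theta\mu(e)\langle(I-P)\psi,\psi\rangle.
\]
Since $R-P=(1-\theta)(I-P)$, the Cauchy--Schwarz inequality gives \eqref{eq:H}
with
\[
\beta(\kappa)=\frac{1-\theta}{\mu(e)\sqrt\theta},
\qquad\text{whence}\qquad
\kappa\le2+\beta(\kappa)^2\le2+\theta^{-1}\mu(e)^{-2}.
\]
We may assume that $f\ge0$. Let $U_k=P^kf(Y_k)$. Corollary~\ref{coro:discrete}
with $a=0$ is the maximal inequality. The same corollary shows that, almost
everywhere, $U^*<\infty$ and $N_{a,b}(U)<\infty$ for all rationals $0\le a<b$.
Thus $U_k$ converges almost everywhere.

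To identify the limit, note that
\[
2\langle(I-P)\psi,\psi\rangle=\sum_g\mu(g)\|\psi(g\,\cdot)-\psi\|_2^2,
\]
so $\Pi$ is the orthogonal projection onto the kernel of $I-P$. As $-1$ is not in
the spectrum of $P$, we have $P^k\to\Pi$ strongly on $L^2$, and by density on
$L^1$. Each $Y_k$ has distribution $m$, and $\Pi f(Y_k)=\Pi f(Y_0)$ almost
everywhere. Therefore
\[
\int|U_k-\Pi f(Y_0)|\,d\bP=\|P^kf-\Pi f\|_1\longrightarrow0.
\qedhere
\]
\end{proof}

\section{Technical results about quadratic forms}
\label{sec:technical}

The following two lemmas were used to verify condition \eqref{eq:H}.

\begin{lem}\label{lem:forms}
Let $A$ and $A'$ be bounded nonnegative self-adjoint operators on a Hilbert
space, with $\kappa^{-1}A\le A'\le\kappa A$ for some $\kappa\ge1$. Then
\[
|\langle(A-A')g,\psi\rangle|\le
\beta(\kappa)\,\langle Ag,g\rangle^{1/2}\langle A'\psi,\psi\rangle^{1/2}.
\]
\end{lem}

\begin{proof}
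Adding $\delta I$ to both operators preserves the hypothesis. Letting
$\delta\to0$ at the end, we may assume that they are invertible. The spectrum of
$Q=A^{-1/2}A'A^{-1/2}$ lies in $[\kappa^{-1},\kappa]$, so
$\|Q^{-1/2}-Q^{1/2}\|\le\beta(\kappa)$. Now
\[
\langle(A-A')g,\psi\rangle
=\big\langle(Q^{-1/2}-Q^{1/2})A^{1/2}g,\;Q^{1/2}A^{1/2}\psi\big\rangle,
\]
and $\|Q^{1/2}A^{1/2}\psi\|^2=\langle A'\psi,\psi\rangle$.
\end{proof}

\begin{lem}\label{lem:sinh}
For $x\ge0$ and $\theta>0$,
\[
|e^{-x}-e^{-\theta x}|\le\frac{|1-\theta|}{2\sqrt\theta}\,
(1-e^{-2x})^{1/2}(1-e^{-2\theta x})^{1/2}.
\]
\end{lem}

\begin{proof}
Let $\sigma(y)=(\sinh y)/y$, with $\sigma(0)=1$. After multiplication by
$e^{(1+\theta)x/2}$ and squaring, the inequality reduces to
$\sigma(|1-\theta|x/2)^2\le\sigma(x)\sigma(\theta x)$. On $[0,\infty)$ the
function $\sigma$ is increasing, $\sigma\ge1$, and
$\sigma(y)^2\le\sigma(y)\cosh y=\sigma(2y)$. Hence
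\[
\sigma(|1-\theta|x/2)^2\le\sigma(|1-\theta|x)
\le\sigma(\max\{1,\theta\}x)\le\sigma(x)\sigma(\theta x).
\qedhere
\]
\end{proof}

\end{document}
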